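\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\GA}{{\rm GA}}
\newcommand{\BA}{{\rm BA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\Af}{{\rm Aff}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{char}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ik}{\mathbb{K}}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pri}{\smallsetminus}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof that the affine group of $\A^3$ is not maximal in the tame group}
\author{Claude}
\date{Autonomous unpublished manuscript}

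\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Edo and Lewis that certain tame involutions $\theta_N$ of affine three-space generate, together with the affine group, a proper subgroup of the tame group, and that this subgroup is an amalgamated free product over a finite cyclic group. The proof is a ping-pong argument on polynomial curves, and it uses only the degree of polynomials in one variable. It covers all $N\ge 2$ at once. We also show that the assertion about the amalgamated product is false in characteristic two, and that the other assertions remain true there.
\end{abstract}

\section{Introduction}

Let $\Ik$ be a field. We write $\GA_n(\Ik)$ for the group of polynomial automorphisms of $\A^n_\Ik$, and $\Af_n(\Ik)$, $\BA_n(\Ik)$ and $\TA_n(\Ik)$ for its affine, triangular and tame subgroups. This paper concerns the groups lying strictly between $\Af_3(\Ik)$ and $\TA_3(\Ik)$.

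In dimension two, the amalgamated structure given by the theorem of Jung and van der Kulk \cite{Jung,Kulk} supplies many intermediate groups. They are also plentiful in positive characteristic \cite{EK}. In characteristic zero and dimension $n\ge 3$ they are hard to find, because many automorphisms have the following property, named by Edo \cite{E}.

\begin{definition}
We say that $\phi\in\GA_n(\Ik)$ is \emph{co-tame} when the group $\langle\Af_n(\Ik),\phi\rangle$ contains $\TA_n(\Ik)$.
\end{definition}

In that setting, Derksen proved that $(x_1+x_2^2,x_2,\ldots,x_n)$ is co-tame (see \cite[Theorem 5.2.1]{vdE}). So is every non-affine product of affine maps and at most two triangular maps, by Bodnarchuk \cite{Bodnarchuk}, or at most three, by Edo and Lewis \cite{EL2}. In the other direction, Edo and Lewis \cite{EL} introduced the automorphisms
$$\beta=(x+y^2(y+z^2)^2,\,y+z^2,\,z),\qquad \pi=(y,x,z),\qquad \theta_N=(\pi\beta)^N\pi(\pi\beta)^{-N},$$
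and showed that $\theta_N$ is not co-tame for $N\ge 3$. We prove their theorem in the following form.

\begin{maintheorem}
Let $\Ik$ be any field, let $N\ge 2$, and let $\cC$ be the group of affine automorphisms that commute with $\theta_N$.
\begin{enumerate}[1)]
\item The tame automorphism $\theta_N$ is neither affine nor co-tame.
\item The group $\cC$ is cyclic of order dividing $6$, and $\Af_3(\Ik)\cap\langle\cC,\theta_N\rangle=\cC$.
\item The group $\langle\Af_3(\Ik),\theta_N\rangle$ is the amalgamated free product of $\Af_3(\Ik)$ and $\langle\cC,\theta_N\rangle$ along $\cC$ if and only if $\ch\Ik\ne2$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
In \cite{EL} (we refer to the arXiv version), the amalgamated product is asserted in every characteristic. However, in characteristic two we will find the relation $(\theta_N\tau)^4=\id$ for $\tau=(x+1,y,z)\notin\cC$, so the exception in 3) is necessary. The argument of \cite{EL} fails there in its treatment of triangular affine maps, where the coefficient called $F_3$ is a multiple of $2$.
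\end{remark}

Part 1) exhibits a group strictly between $\Af_3(\Ik)$ and $\TA_3(\Ik)$.

\begin{corollary}[Edo--Lewis]
Over every field, $\Af_3(\Ik)$ fails to be maximal in $\TA_3(\Ik)$.
\end{corollary}

The proof in \cite{EL} follows the image of a polynomial under a long word, and so has to control its whole support. It uses two families of polytopes, five weighted and two lexicographic degrees, fifteen types of non-triangular affine maps, and a chain of five subgroups of the affine group. The case $N=2$ was added in characteristic zero in \cite[Section 4]{EL2}, which builds on the same techniques. Yasuda \cite{Yasuda} treated a non-tame example by a similar method, with some computer calculations. We know of no other proof of the theorem.

Here we follow the image of a curve $(x(t),y(t),z(t))$ instead. The only data carried along the word are then the degrees of three polynomials in $t$. Only one cancellation has to be analyzed, and it is a difference of two squares.

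The ping-pong argument goes back to Klein. Our sets $V^+$ and $V^-$ are modelled on the standard filtration for H\'enon maps \cite{BS,HOV}, which is used over non-Archimedean fields in \cite{Ingram,ADP}. The action on curves is related to the action of the tame group on valuations studied by Lamy and Przytycki \cite{LP}. From \cite{EL} we keep the example, the device of conjugating a second time in the proof of Theorem~\ref{thm:key}, and the way the group-theoretic statements are drawn from a degree bound. Kuroda \cite[Section 6.1]{Kuroda} already observed that in characteristic two $\theta_N$ fails to be co-tame for an elementary reason. None of these results is needed in our proofs.

Sections \ref{s:general} and \ref{s:notations} fix definitions and notation. Section \ref{s:main} derives the Main Theorem from two propositions, which are proved in Section~\ref{s:props}. The second of them concerns only characteristic two.

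\section{General definitions}\label{s:general}

\subsection{Polynomial automorphisms}

An element of $\GA_3(\Ik)$ is written as a triple $\phi=(\phi_1,\phi_2,\phi_3)$ of polynomials in $x,y,z$, and $\phi\psi$ means $\phi\circ\psi$. The \emph{degree} $\deg\phi$ is the largest total degree of the $\phi_i$. The \emph{affine} automorphisms are those of degree one; composing with them on either side does not change the degree. We call $\phi$ \emph{triangular} if $\phi_1\in\Ik^*x+\Ik[y,z]$, $\phi_2\in\Ik^*y+\Ik[z]$ and $\phi_3\in\Ik^*z+\Ik$. The affine and triangular automorphisms generate the \emph{tame} group.

\subsection{Curves and their degrees}

A \emph{curve} is a triple $p\in\Ik[t]^3$. Its \emph{degrees} are the degrees in $t$ of its three coordinates, with $\deg 0=-\infty$. The group $\GA_3(\Ik)$ acts on the left on curves by substitution. If the degrees of $p$ are at most $d$, where $d\ge1$, then those of $\phi(p)$ are at most $d\deg\phi$. We also use the letters $x,y,z$ for the coordinates of a curve.

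\section{Notations}\label{s:notations}

Fix $N\ge2$, and put $\cA=\Af_3(\Ik)$, $h=\pi\beta$ and $\theta=\theta_N=h^N\pi h^{-N}$. Note that $\theta^2=\id$. With $F(x,z)=x^2(x-z^2)^2$, we have
$$h=\bigl(y+z^2,\ x+F(y+z^2,z),\ z\bigr),\qquad h^{-1}=\bigl(y-F(x,z),\ x-z^2,\ z\bigr).$$

\subsection{Two sets of curves}

The involution $\pi$ exchanges the sets
\begin{align*}
V^+&=\{(x,y,z)\in\Ik[t]^3\mid \deg y>\deg x,\ \ \deg y>3\deg z>0\},\\
V^-&=\{(x,y,z)\in\Ik[t]^3\mid \deg x>\deg y,\ \ \deg x>3\deg z>0\}.
\end{align*}

\begin{lemma}\label{lem:V}
Let $d>3e>0$ and $d'\le d$.
\begin{enumerate}[1)]
\item If $p$ has degrees $(d',d,e)$, then $h(p)$ has degrees $(d,4d,e)$.
\item If $p$ has degrees $(d,d',e)$, then $h^{-1}(p)$ has degrees $(4d,d,e)$.
\end{enumerate}
In particular, $h(V^+)\subset V^+$ and $h^{-1}(V^-)\subset V^-$.
\end{lemma}

\begin{proof}
If $\deg f=d$ and $\deg z=e$, then $\deg(f\pm z^2)=d$ and $\deg F(f,z)=4d$. Apply this to the formulas for $h$ and $h^{-1}$.
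\end{proof}

\subsection{A subgroup of the affine group}

The group
$$\cC_0=\{(u^2x,u^2y,uz)\mid u\in\Ik,\ u^6=1\}$$
is cyclic of order dividing $6$. Its elements commute with $\pi$, and also with $\beta$ because $u^8=u^2$. Hence $\cC_0\subset\cC$.

\section{Main results}\label{s:main}

The one computation we need is the following. It is carried out in Section~\ref{s:props}.

\begin{proposition}\label{prop:key}
Let $\al\in\cA$ satisfy $h^{-1}\al h(V^+)\not\subset V^-$. Then
$$\al=\bigl(u^2x+l(z),\ u^8y+cx+m(z),\ uz\bigr)$$
for some $u\in\Ik^*$, $c\in\Ik$ and $l,m\in\Ik[z]$ of degree at most one. If $\ch\Ik\ne2$, then $l=0$.
\end{proposition}

\begin{theorem}\label{thm:key}
If $\ch\Ik\ne2$, then $h^{-2}\al h^2(V^+)\subset V^-$ for every $\al\in\cA\pri\cC_0$.
\end{theorem}

\begin{proof}
Let $\al\in\cA$, put $\al'=h^{-1}\al h$, and suppose that $h^{-1}\al'h(V^+)\not\subset V^-$. We show that $\al\in\cC_0$. By Lemma~\ref{lem:V} we have $\al'(V^+)\not\subset V^-$. So Proposition~\ref{prop:key} gives $\al=(u^2x,\,u^8y+cx+m(z),\,uz)$. Since $F(u^2x,uz)=u^8F(x,z)$, we get
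$$\al'=\bigl(u^8x+c(y+z^2)+m(z),\ u^2y,\ uz\bigr).$$
If $c\ne0$, then $\al'$ sends a curve of $V^+$ with degrees $(d',d,e)$ to a curve with degrees $(d,d,e)$. Lemma~\ref{lem:V} then gives $h^{-1}\al'h(V^+)\subset V^-$, contrary to our assumption. Hence $c=0$. Now $\al'$ is affine, and Proposition~\ref{prop:key} applies to it as well. Its third component is $uz$, so its first component must be $u^2x$. Thus $u^6=1$ and $m=0$, that is, $\al\in\cC_0$.
\end{proof}

The ping-pong argument itself works in every characteristic.

\begin{lemma}\label{lem:pingpong}
Let $r\ge1$, and let $\al_1,\ldots,\al_{r-1}\in\cA$ satisfy $h^{-2}\al_ih^2(V^+)\subset V^-$. Then $\phi=\theta\al_1\theta\cdots\al_{r-1}\theta$ has degree at least $4^N$. In particular, $\theta\notin\cA$ and $\cA\cap\langle\cC,\theta\rangle=\cC$.
\end{lemma}

\begin{proof}
Since $N\ge2$, Lemma~\ref{lem:V} shows that $g_i=h^{-N}\al_ih^N$ maps $V^+$ into $V^-$. As $\pi$ maps $V^-$ back to $V^+$, the automorphism
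$$\phi=h^N\,\pi g_1\pi\cdots g_{r-1}\pi\,h^{-N}$$
maps $V^-$ into $h^N(V^+)$. The second coordinate has degree at least $4$ on $V^+$, hence at least $4^{N+1}$ on $h^N(V^+)$. Applying $\phi$ to $(t^4,0,t)\in V^-$ gives $4\deg\phi\ge4^{N+1}$. The last assertions follow from the case $r=1$, because $\langle\cC,\theta\rangle=\cC\cup\cC\theta$.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $\ch\Ik\ne2$. Then $\cC=\cC_0$, the natural surjection $\cA*_{\cC}\langle\cC,\theta\rangle\to\langle\cA,\theta\rangle$ is an isomorphism, and $\theta$ is not co-tame.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:key}, Lemma~\ref{lem:pingpong} applies whenever the $\al_i$ lie outside $\cC_0$. An element $\al\in\cC\pri\cC_0$ would give $1=\deg\al=\deg(\theta\al\theta)\ge4^N$. Hence $\cC=\cC_0$.

Since $\langle\cC,\theta\rangle=\cC\cup\cC\theta$, each element of the amalgamated product outside $\cA$ is a word $\al_0\theta\al_1\cdots\theta\al_r$ with $r\ge1$, $\al_0,\al_r\in\cA$ and $\al_1,\ldots,\al_{r-1}\in\cA\pri\cC$. Its image in $\GA_3(\Ik)$ has degree at least $4^N$. This image is not the identity, so the surjection is injective. Nor is it the quadratic map $(x+y^2,y,z)$, which is therefore a tame automorphism outside $\langle\cA,\theta\rangle$.
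\end{proof}

This proves the Main Theorem when $\ch\Ik\ne2$. In the remaining case we have the following.

\begin{proposition}\label{prop:two}
Suppose that $\ch\Ik=2$. Then $\theta$ is not co-tame and $\cC=\cC_0$. Moreover, $(\theta\tau)^4=\id$ for $\tau=(x+1,y,z)$.
\end{proposition}

Since $\tau\in\cA\pri\cC$ and $\theta\notin\cC$, the word $(\theta\tau)^4$ is reduced, and hence nontrivial in $\cA*_{\cC}\langle\cC,\theta\rangle$. So Lemma~\ref{lem:pingpong} and Proposition~\ref{prop:two} give the Main Theorem in characteristic two.

\section{Proofs of the two propositions}\label{s:props}

We first prove Proposition~\ref{prop:key}, in two steps. Comparing degrees shows that $\al$ is triangular for the order $y,x,z$ of the variables. Factoring a difference of squares then gives the conditions on its coefficients.

Choose $p=(x_0,y_0,z)\in V^+$ with $h^{-1}\al h(p)\notin V^-$, and name the successive images
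$$h(p)=(x,y,z),\qquad \al h(p)=(X,Y,Z),\qquad h^{-1}\al h(p)=(W,\,X-Z^2,\,Z).$$
By Lemma~\ref{lem:V}, the curve $(x,y,z)$ has degrees $(d,4d,e)$, where $d>3e>0$ and $\deg x_0<d$. The formulas for $h$ and $h^{-1}$ give
\begin{equation}\label{eq:yW}
y=x_0+F(x,z),\qquad W=Y-F(X,Z).
\end{equation}

\subsection{Reduction to the triangular case}

Each of $X,Y,Z$ has degree $4d$, $d$ or $e$, according as the corresponding component of $\al$ involves $y$, involves $x$ but not $y$, or involves only $z$. None of these three numbers is twice another, so
$$\delta:=\deg(X-Z^2)=\max\{\deg X,\,2\deg Z\}.$$
If $\deg W\ge2\delta$, then $\deg W$ exceeds both $\delta$ and $3\deg Z$, which puts $h^{-1}\al h(p)$ in $V^-$. Therefore
\begin{equation}\label{eq:small}
\deg W<2\delta.
\end{equation}
But $F(X,Z)$ has degree $2\deg X+2\delta>2\delta$. So its leading term cancels that of $Y$ in \eqref{eq:yW}, and
$$2\deg X+2\delta=\deg Y\le4d.$$
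It follows that $\deg X\le d$ and $\deg Z<d$. Hence $\deg Z=e$. Two components of an invertible affine map cannot both involve only $z$, so $\deg X=d$. Then $\delta=d$ and $\deg Y=4d$. We have shown that
$$\al=\bigl(ax+l(z),\ by+cx+m(z),\ uz+v\bigr),$$
with $a,b,u\in\Ik^*$, $c,v\in\Ik$, and $l,m$ of degree at most one.

\subsection{The triangular case}

By \eqref{eq:yW} and \eqref{eq:small}, the polynomial
$$D:=F(X,Z)-bF(x,z)=bx_0+cx+m(z)-W$$
has degree less than $2d$. The vanishing of its coefficient of $t^{4d}$ gives $b=a^4$. Thus $D$ is a difference of two squares. Writing $l$ for $l(z)$, we have
$$D=E\cdot\bigl(E+2a^2x(x-z^2)\bigr),$$
where
\begin{equation}\label{eq:E}
E=X(X-Z^2)-a^2x(x-z^2)=ax\,(az^2+2l-Z^2)+l\,(l-Z^2).
\end{equation}
Note that $\deg E\le d+2e<2d$. If $\ch\Ik\ne2$, the second factor of $D$ has degree $2d$, which forces $E=0$. If $\ch\Ik=2$, then $D=E^2$. In both cases $\deg E<d$.

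The last term of \eqref{eq:E} has degree at most $3e<d$, while $\deg x=d$. Hence
$$Z^2=az^2+2l\qquad\text{and}\qquad E=l\,(l-Z^2).$$
If $\ch\Ik\ne2$, then $E=0$ gives $l=0$, because $\deg l<\deg Z^2$. So $2l=0$ in every characteristic, and $(uz+v)^2=az^2$. The nonconstant polynomial $z\in\Ik[t]$ is transcendental over $\Ik$, so we may compare coefficients of powers of $z$. We obtain $v=0$, $a=u^2$ and $b=u^8$. This proves Proposition~\ref{prop:key}.\qed

\subsection{Characteristic two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Here $\beta=(x+y^4+y^2z^4,\,y+z^2,\,z)$, whose Jacobian matrix is the identity. By the chain rule, every element of $\langle\cA,\beta\rangle$ has a constant Jacobian matrix, and $\theta$ has the same one as $\pi$. So the tame automorphism $(x+yz,y,z)$ is not in $\langle\cA,\theta\rangle$, and $\theta$ is not co-tame.

The maps $\tau_{l,m}=(x+l(z),\,y+m(z),\,z)$, for arbitrary $l,m\in\Ik[z]$, form a group $\cT$ of exponent two. Since $F(x,z)=x^4+x^2z^4$ is additive in $x$, we have
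\begin{equation}\label{eq:T}
h^{-1}\tau_{l,m}h=\tau_{m+F(l,z),\,l},\qquad \pi\tau_{l,m}\pi=\tau_{m,l}.
\end{equation}
Both formulas define bijections of $\cT$, so $\theta$ normalizes $\cT$. For $\tau\in\cT$ we get $(\theta\tau)^2=(\theta\tau\theta^{-1})\tau\in\cT$, and hence $(\theta\tau)^4=\id$.

It remains to show that every $\al\in\cC$ lies in $\cC_0$. Since $\theta\al\theta=\al$ is affine, Lemmas \ref{lem:V} and \ref{lem:pingpong} give $h^{-1}\al h(V^+)\not\subset V^-$. So $\al$ has the form given in Proposition~\ref{prop:key}. Its Jacobian matrix commutes with that of $\theta$, hence with that of $\pi$, which gives $c=0$ and $u^6=1$. After multiplying by an element of $\cC_0$, we may assume that $\al=\tau_{l,m}$ with $l,m$ of degree at most one.

Suppose that $\al\ne\id$. By \eqref{eq:T}, we have $h^{-k}\al h^k=\tau_{f_{k+1},f_k}$, where the $f_k\in\Ik[z]$ are given by
$$f_0=m,\qquad f_1=l,\qquad f_{k+1}=f_{k-1}+F(f_k,z).$$
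If $l\ne0$, then $\deg f_2\ge4$ and $\deg f_3=4\deg f_2$. If $l=0$, then $f_2=m\ne0$ and $\deg f_3\ge4$. In both cases $\deg f_3>\max\{\deg f_2,2\}$, and by induction $\deg f_{k+1}=4\deg f_k$ for all $k\ge3$. Thus $f_{N+1}\ne f_N$. By \eqref{eq:T}, $h^{-N}\al h^N$ does not commute with $\pi$, which contradicts $\al\in\cC$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP} K. Allen, D. DeMark and C. Petsche, {\it Non-Archimedean H\'enon maps, attractors, and horseshoes}, arXiv:1610.04271.

\bibitem{BS} E. Bedford and J. Smillie, {\it Polynomial diffeomorphisms of $\mathbb{C}^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. \textbf{103} (1991), 69--99.

\bibitem{Bodnarchuk} Y. Bodnarchuk, {\it On generators of the tame invertible polynomial maps group}, Internat. J. Algebra Comput. \textbf{15} (2005), 851--867.

\bibitem{E} E. Edo, {\it Coordinates of $R[x,y]$: constructions and classifications}, Comm. Algebra \textbf{41} (2013), 4694--4710.

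\bibitem{EK} E. Edo and S. Kuroda, {\it Generalisations of the tame automorphisms over a domain of positive characteristic}, Transform. Groups \textbf{20} (2015), 65--81.

\bibitem{EL} E. Edo and D. Lewis, {\it The affine automorphism group of $\A^3$ is not a maximal subgroup of the tame automorphism group}, Michigan Math. J. \textbf{64} (2015), 555--568; arXiv:1410.0901.

\bibitem{EL2} E. Edo and D. Lewis, {\it Co-tame polynomial automorphisms}, arXiv:1705.01120.

\bibitem{vdE} A. van den Essen, {\it Polynomial Automorphisms and the Jacobian Conjecture}, Progress in Mathematics 190, Birkh\"auser, Basel (2000).

\bibitem{HOV} J. H. Hubbard and R. W. Oberste-Vorth, {\it H\'enon mappings in the complex domain I: the global topology of dynamical space}, Publ. Math. IH\'ES \textbf{79} (1994), 5--46.

\bibitem{Ingram} P. Ingram, {\it Canonical heights for H\'enon maps}, arXiv:1111.3609.

\bibitem{Jung} H. Jung, {\it \"Uber ganze birationale Transformationen der Ebene}, J. Reine Angew. Math. \textbf{184} (1942), 161--174.

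\bibitem{Kulk} W. van der Kulk, {\it On polynomial rings in two variables}, Nieuw Arch. Wisk. (3) \textbf{1} (1953), 33--41.

\bibitem{Kuroda} S. Kuroda, {\it Stably co-tame polynomial automorphisms over commutative rings}, arXiv:1604.01551.

\bibitem{LP} S. Lamy and P. Przytycki, {\it Presqu'un immeuble pour le groupe des automorphismes mod\'er\'es}, arXiv:1802.00481.

\bibitem{Yasuda} S. Yasuda, {\it A non-tame and non-co-tame automorphism of the polynomial ring}, arXiv:2011.06311.

\end{thebibliography}
\end{document}
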